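# Proof of compensation in trilayered anisotropic clock and XY models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The A-B-A trilayer of $q$-state clock spins, with ferromagnetic layers, antiferromagnetic interlayer bonds and single-site anisotropy $D$, is studied by correlation inequalities. Compensation in this system has so far been known from Monte Carlo simulation. For $q=6$ and the simulated couplings, we prove that the total magnetisation reverses strictly below the critical temperature for every $D\ge0$. The reversal lies in an explicit temperature window, which is $[0.2,0.45)$ at $D=0$. The magnetisation passes exactly through zero unless there is a latent heat, and arbitrarily weak bond disorder removes this exception. The critical temperature is nondecreasing in $D$ and saturates at the Ising value. For $D\ge2$, compensation is proved for every even $q$ and for XY spins, and it survives the limit $q\to\infty$. For $D=0$ it does not survive this limit, although a reversal persists at every system size.

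## 1. Introduction

The $q$-state clock model interpolates between the Ising and XY models. In two dimensions and for large $q$, a Berezinskii–Kosterlitz–Thouless phase separates its ordered and disordered phases [1]. For $q=6$, simulations place the two transitions near $0.68$ and $0.92$ in units of the coupling [2]. Low-temperature order follows from a Peierls argument [3].

In a layered ferrimagnet, the magnetisations of ordered layers can cancel. This *compensation* was found in Ising trilayers by mean-field, effective-field and Monte Carlo methods [4], and in Blume–Capel trilayers by simulation [5].

Mallick and Acharyya [6] simulated the 6-state clock trilayer. They found a compensation temperature near $0.40$ at $D=0$, and observed that the critical and compensation temperatures rise with $D$ and saturate. They expected an extrapolation in $q$ to give the XY compensation temperature, and proposed a study of disorder. They later simulated the XY trilayer and reported compensation both with and without anisotropy [7]. We know of no proof for either model.

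*Does compensation of planar spins persist in the thermodynamic limit, and what remains of it as $q\to\infty$?* Our main result, Theorem 2, proves the reversal at the couplings of [6] for all $D\ge0$. Theorems 1 and 4 treat the limit $q\to\infty$, which depends on the anisotropy. The method bounds the ratio of the layer magnetisations, so it works even when both are small. Section 2 gives the model and the ratio bounds, Section 3 the results and their proofs, and Section 4 some concluding remarks.

## 2. Model and analytical details

Spins $\vec S_u=(x_u,y_u)=(\cos\theta_u,\sin\theta_u)$ occupy three stacked square lattices. Each angle is a multiple of $2\pi/q$ with $q$ even, and $q=\infty$ denotes the XY model. The Hamiltonian is

$$\mathcal H=-\sum_{\langle uw\rangle}J_{uw}\,\vec S_u\cdot\vec S_w-D\sum_u(x_u^2-y_u^2),\qquad D\ge0. \tag{1}$$

The coupling is $J_A\ge0$ in the outer (A) layers, $1$ in the middle (B) layer, and $-K<0$ between adjacent layers. We put $\beta=1/T$. The *reference couplings* are those of [6], namely $J_A=0.2$ and $K=0.1$.

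Rotating the middle layer by $\pi$ changes $-K$ into $K$ and preserves the anisotropy term. We work in this frame, where all $J_{uw}\ge0$, and use three standard facts.

**(G) Ginibre's inequalities** [8]. Give planar spins the weight $\exp\sum_nc_n\cos(n\cdot\theta)$, with integer vectors $n$ and $c_n\ge0$. Then the functions $\cos(n\cdot\theta)$ have nonnegative means and covariances, so their means are nondecreasing in every $c_n$. Infinite coefficients of $\cos q\theta_u$ and $\cos\theta_u$ impose the clock constraint and fix a spin at $\theta=0$. Hence $m_u=\langle x_u\rangle$ is nondecreasing in $\beta$, $D$ and the couplings. It lies between its XY and Ising values.

**(P) Positivity.** Let $\nu\propto e^{\beta D\cos2\theta}$ be the single-site law, with moments $\mu_{j,k}=\nu(x^jy^k)$. These vanish unless $j$ and $k$ are both even. Expanding the Boltzmann weight shows that every monomial in the $x_u$ and $y_u$ has nonnegative mean, also when some spins are fixed at $\theta=0$. We write $v=\mu_{2,0}\in[\frac12,1]$.

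**(E) Embedded Ising spins.** Write $x_u=\sigma_ua_u$ and $y_u=\tau_ub_u$, with $a_u=|x_u|$ and $b_u=|y_u|$. Given $a$, the signs $\sigma$ and $\tau$ form independent Ising ferromagnets, with couplings $\beta J_{uw}a_ua_w$ and $\beta J_{uw}b_ub_w$. The Griffiths and FKG inequalities [9] apply to them. The square-lattice Ising magnetisation at coupling $\kappa$ is [10]

$$\Phi(\kappa)=(1-\sinh^{-4}2\kappa)^{1/8},\qquad \kappa>\kappa_c=0.44068\ldots$$

Fix all spins outside a box at $\theta=0$ and let the box grow. By (G), the states converge monotonically to a translation-invariant Gibbs state, in which $\langle y_u\rangle=0$. Let $m_A$ and $m_B$ be its layer magnetisations. The total magnetisation and the critical temperature are

$$M=2m_A-m_B,\qquad T_c=\sup\{T:m_B>0\}.$$

The functions $m_A,m_B$ are infima of continuous nonincreasing functions of $T$, so they are left-continuous. A prime denotes the Gibbs state obtained as a limit from higher temperatures.

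We call $T_0<T_c$ a *compensation temperature* if $M(T_0)M'(T_0)\le0$. A convex combination of the two states at $T_0$ is then *compensated*: it has zero total magnetisation and nonzero layer magnetisations. Section 3.3 shows when the state itself is compensated.

If $M(T_1)>0>M(T_2)$ with $T_1<T_2<T_c$, then

$$T_0=\sup\{T\le T_2:M(T)\ge0\}\in[T_1,T_2) \tag{2}$$

is a compensation temperature, by left-continuity.

The next two lemmas hold in a finite volume with some spins fixed at $\theta=0$. The first is of the Simon and Aizenman–Simon type [11], adapted to discrete angles and anisotropy.

**Lemma 1.** *Let $u$ be a site whose spin is not fixed.*

*(a) One has $m_u\le v\beta\sum_wJ_{uw}m_w$.*

*(b) Take the reference couplings and $u$ in an outer layer. Suppose that $q=6$, or that $q\ge6$ and $D=0$. If $T\ge0.9v$, then $m_u\le0.995\sum_wJ_{uw}m_w$.*

*Proof.* Let $\langle\cdot\rangle_0$ be the state with $u$ deleted. Put $h_w=\beta J_{uw}$, $X=\sum_wh_wx_w$ and $Y=\sum_wh_wy_w$. Expand $e^{x_uX+y_uY}$ and integrate over $\theta_u$. For any $\lambda$, the difference $\lambda\langle X\rangle-m_u$ is then a positive multiple of

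$$\sum_{j\ \mathrm{odd},\ k\ \mathrm{even}}\big(j\lambda\mu_{j-1,k}-\mu_{j+1,k}\big)\frac{\langle X^jY^k\rangle_0}{j!\,k!}. \tag{3}$$

All the means in (3) are nonnegative by (P). If $\lambda\ge\frac13$, the coefficients with $j\ge3$ are nonnegative, since $x^2\le1$. The ratio $\mu_{2,k}/\mu_{0,k}$ is nonincreasing in even $k$, because $x^2$ is a decreasing function of $y^2$. It equals $v$ at $k=0$, so the choice $\lambda=v$ proves (a).

In (b) we have $\mu_{2,2}/\mu_{0,2}=\frac14$ and $\mu_{4,0}\le\frac32v^2$. For $q=6$, the latter follows from $\mu_{4,0}=(5v-1)/4$ and $v\ge\frac12$. For $D=0$ it is an equality. Thus, for $\lambda\ge\frac13$, only the term $(j,k)=(1,0)$ can be negative. We offset it with the term $(3,0)$.

By (G), $\langle x_w^2x_{w'}\rangle_0\ge v\langle x_{w'}\rangle_0$, including when $w=w'$. Discarding products of three distinct spins, we obtain

$$\langle X^3\rangle_0\ge v\sum_{w'}h_{w'}\langle x_{w'}\rangle_0\Big(3\sum_wh_w^2-2h_{w'}^2\Big)\ge0.43\,v\beta^2\langle X\rangle_0 .$$

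Here $0.43=3(0.17)-2(0.04)$. With $z=v\beta\le10/9$, the sum (3) is therefore at least

$$\big[\lambda(1+0.215z^2)-v(1+0.1075z^2)\big]\langle X\rangle_0 .$$

Choose $\lambda$ to make the bracket vanish. Then $\lambda>0.89v>\frac13$, as required, and

$$\beta\lambda=\frac z2\Big(1+\frac1{1+0.215z^2}\Big).$$

This increases with $z$ on $[0,10/9]$ and is less than $0.995$ at $z=10/9$. ∎

In infinite volume, translation invariance turns the two parts into

$$2m_A\le\frac{2vK}{T-4vJ_A}\,m_B\quad\text{for }T>4vJ_A, \tag{4a}$$

$$M\le-0.02\,m_B\quad\text{under the hypotheses of (b)}. \tag{4b}$$

The first inequality of the next lemma is known for XY spins; see [12].

**Lemma 2.** *Let $D=0$. Let $u$ lie in an outer layer, let $w$ be the adjacent middle site, and put $\Gamma=\langle\cos(\theta_u-\theta_w)\rangle$. Then $m_u\ge\Gamma m_w$. If $J_A\ge0.2$, $K\ge0.1$ and $T\le0.2$, then $\Gamma>0.506$.*

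*Proof.* Merge the fixed spins into one spin $o$. By rotation invariance we may release $o$ and fix $\theta_w=0$ instead. In that state, (G) and (P) give

$$m_u=\langle x_ux_o\rangle+\langle y_uy_o\rangle\ge\langle x_u\rangle\langle x_o\rangle=\Gamma m_w .$$

By (G), it suffices to bound $\Gamma$ for XY spins at the reference couplings and $\beta=5$, keeping only the four interlayer plaquettes that contain the bond $uw$. Put $r_n=I_n/I_0$, where $I_n$ is the modified Bessel function. The angle $\theta=\theta_u-\theta_w$ then has density proportional to $e^{0.5\cos\theta}P(\theta)^4$, where

$$P(\theta)=1+2\sum_{n\ge1}\rho_n\cos n\theta,\qquad \rho_n=r_n(1)\,r_n(0.5)\,r_n(5).$$

The Bessel series give $0.0967<\rho_1<0.0968$ and $0.0020<\rho_2<0.0021$. Also $\rho_n\le8^{-n}/(n!)^2$, so $\sum_{n\ge3}n^2\rho_n<0.0005$. Using $|\sin n\theta|\le n\sin\theta$ on $(0,\pi)$, we find

$$-\frac{P'(\theta)}{\sin\theta}-0.17P(\theta)\ge(2\rho_1-0.17)-|8\rho_2-0.34\rho_1|-0.34\rho_2-0.0011>0 .$$

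The density is thus $e^{1.18\cos\theta}$ times a decreasing function on $[0,\pi]$. Hence $\Gamma\ge r_1(1.18)=0.5065\ldots$ ∎

## 3. Results and Discussion

### 3.1 Isotropic regime: $D=0$

**Theorem 1.** *Take the reference couplings, $D=0$ and an even $q\ge6$.*

*(a) Every compensation temperature lies in $[0.2,0.45)$.*

*(b) For $q=6$, one has $T_c>0.567$, and a compensation temperature exists.*

*(c) As $q\to\infty$, the layer magnetisations tend to zero uniformly on $T\ge0.2$. The XY trilayer has no compensation temperature.*

*Proof.* Lemma 2 gives $M\ge0.012\,m_B$ for $T\le0.2$. Since $v=\frac12$, (4b) gives $M\le-0.02\,m_B$ for $T\ge0.45$. This proves (a).

For (b), let $\sigma^\phi=\operatorname{sgn}\cos(\theta-\phi)$. On the six clock states,

$$\cos\theta=\tfrac12\sigma^0+\tfrac14\big(\sigma^{\pi/3}+\sigma^{-\pi/3}\big).$$

Apply (E) along each of these three axes. Every projection has modulus at least $\frac12$, and the boundary spins have positive projection. Each sign field therefore has plus boundary conditions, and its middle-layer couplings are at least $\beta/4$. It follows that

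$$m_B\ge\Phi(\beta/4). \tag{5}$$

Hence $T_c\ge1/(4\kappa_c)>0.567$, and (2) applies.

For (c), the $q$-state magnetisation lies between the XY value and its own value in any fixed box. The latter converges to the XY value in that box as $q\to\infty$. Letting the box grow, we conclude that $m_A$ and $m_B$ converge to their XY values. These vanish by the Mermin–Wagner theorem [13], applied with each column of three spins as one site. Uniformity follows from monotonicity in $T$. ∎

The simulated value $0.40$ of [6] lies inside the window. Our $T_c$ marks the loss of spontaneous magnetisation, so it need not coincide with the susceptibility peak used there. Parts (a) and (c) show that any compensated states of the isotropic model lose their order as $q\to\infty$.

### 3.2 Anisotropic regime: $D>0$

For $q=6$, put

$$\omega=e^{3\beta D/2},\qquad p=\frac{\omega-1}{\omega+2},\qquad\text{so that}\quad v=\frac{1+p}2 .$$

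Since $p$ is nonincreasing in $T$, the equation $T=0.45(1+p)$ has a unique root $T_+(D)$. This root increases from $0.45$ at $D=0$ to $0.9$ as $D\to\infty$.

**Theorem 2.** *Take $q=6$, the reference couplings and any $D\ge0$. Then $T_+(D)<T_c$, and*

$$M>0.01\quad\text{for }T\le0.2,\qquad M\le-0.02\,m_B<0\quad\text{for }T_+(D)\le T<T_c .$$

*A compensation temperature exists, and every such temperature lies in $[0.2,T_+(D))$. A compensation temperature also exists, for all $D\ge0$, whenever $2J_A+K<0.45$.*

*Proof.* For $T\le0.2$, monotonicity in $D$, Lemma 2 and (5) give

$$m_A\ge0.506\,\Phi(1.25)>0.505,$$

so $M>0.01$. For $T\ge T_+$ we have $T\ge0.9v$, and (4b) applies.

It remains to prove that $m_B>0$ slightly above $T_+$. By (G), we may consider the middle layer alone. All the estimates below have strict margins, so it is enough to check them at $T=0.45(1+p)$.

If $p\le\frac14$, then $\beta/4\ge4/9>\kappa_c$, and (5) with monotonicity in $D$ suffices. Assume from now on that $p>\frac14$.

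*Pinned sites.* The anisotropy weight is proportional to $1+(\omega-1)\mathbf 1\{a_u=1\}$. Expand the product over sites, and put $\eta_u=1$ where the second term is chosen. Given $\eta$, we have the isotropic model constrained to $a_u=1$ at those sites. It satisfies (G), so

$$\mathbf 1\{a_u=1\}=\tfrac13(1+2\cos2\theta_u)$$

has mean at least $\frac13$. Given the other $\eta_w$, the odds of $\eta_u=1$ are therefore at least $(\omega-1)/3$. Thus $\eta$ dominates independent Bernoulli variables of parameter $p$.

Put $\alpha_u=(1+\eta_u)/2$, so that $a_u\ge\alpha_u\ge\frac12$. By (E) and Griffiths' inequalities,

$$m_u\ge\tfrac12\,\mathbb E\langle\sigma_u\rangle_\alpha . \tag{6}$$

Here $\mathbb E$ averages over the independent variables, and $\langle\cdot\rangle_\alpha$ is the Ising state with couplings $\beta\alpha_u\alpha_w$ and plus boundary conditions.

*Contour weights.* Let $\gamma$ be a self-avoiding dual polygon of length $n>4$, with Peierls weight

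$$W_\gamma=\exp\Big(-2\beta\sum_{uw\in\gamma}\alpha_u\alpha_w\Big).$$

Let $d_u$ count the bonds at $u$ that $\gamma$ crosses. Then $d_u\le3$ and $\sum_ud_u=2n$. Put $s=e^{-\beta/2}$. Using $4\alpha_u\alpha_w\ge1+\eta_u+\eta_w$ and then Jensen's inequality, we get

$$\mathbb EW_\gamma\le s^n\prod_u(1-p+ps^{d_u})\le\big[s(1-p+ps^3)^{2/3}\big]^n .$$

Since $T\le0.9$, we have $s^3<0.19$. The logarithm of the last bracket is therefore at most

$$F(p)=-\frac1{0.9(1+p)}+\frac23\ln(1-0.81p).$$

This function is concave, with $F(\frac14)<-1.039$ and $0<F'(\frac14)<0.035$. Hence $F<-1.01$ on $[\frac14,1]$.

The connective constant of the square lattice is less than $2.68$ [14], and so less than $e$. The sum of $\mathbb EW_\gamma$ over polygons surrounding the origin thus converges. Choose a square $Q$ so large that $\Sigma=\sum_{\gamma\text{ around }Q}W_\gamma$ has mean at most $\frac14$, uniformly in the box.

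*Order.* Let $Q_\pm$ be the events that $\sigma=\pm1$ throughout $Q$. By Griffiths' first inequality, their union has probability at least $2^{1-|Q|}$, and $Q_+$ is at least as likely as $Q_-$. Flipping the interior of a polygon around $Q$ preserves the union. The Peierls argument therefore bounds the probability of $Q_-$, conditional on the union, by $\Sigma$. This gives

$$\sum_{u\in Q}\langle\sigma_u\rangle_\alpha\ \ge\ \langle\mathbf 1_{Q_+}-\mathbf 1_{Q_-}\rangle_\alpha\ \ge\ 2^{1-|Q|}(1-2\Sigma).$$

The first inequality holds because $\sum_Q\sigma_u-\mathbf 1_{Q_+}+\mathbf 1_{Q_-}$ is odd and increasing. Averaging and using (6), we obtain $|Q|\,m_B\ge2^{-|Q|-1}$. Hence $T_c>T_+$, and (2) applies.

Finally, let $2J_A+K<0.45$. The proof that $T_c>T_+$ used only the middle layer, and (4a) gives $M(T_+)<0$. Keeping only the bond $uw$ in Lemma 2 gives $m_A\ge r_1(\beta K)\Phi(\beta/4)$, which tends to $1$ as $T\to0$. So (2) applies again. ∎

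We turn to the phase diagram in the $D$–$T$ plane, for general $q$. Let $\bar J=\max_u\sum_wJ_{uw}$ and

$$\tilde\nu\propto\exp\big(\beta D\cos2\theta+\beta\bar J|\sin\theta|\big).$$

The next comparison uses the FKG property of the moduli, as in Chayes [15].

**Lemma 3.** *The magnetisations of (1) are at least those of the scalar model with weight $\exp(\beta\sum J_{uw}x_ux_w)\prod_u\tilde\nu(d\theta_u)$.*

*Proof.* Let $Z_\sigma(a)$ and $Z_\tau(b)$ be the partition functions in (E). In the scalar model, $a$ has law proportional to $Z_\sigma\prod\tilde\nu$. This law satisfies FKG, since the mixed second derivatives of $\ln Z_\sigma$ are nonnegative by Griffiths' inequalities.

In the model (1), the law has the extra factor $Z_\tau(b)\exp(-\beta\bar J\sum_ub_u)$. This decreases in each $b_u$, and so increases in each $a_u$. It can only raise the mean of the increasing function $a_u\langle\sigma_u\rangle_a$. ∎

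**Theorem 3.** *Take any couplings and any even $q\le\infty$. Let a superscript $I$ denote the Ising trilayer. Put $\delta=\tilde\nu(1-a)$ and $t=1-(1+e^{2\beta\bar J})\delta$. If $t>0$, then*

$$(1-\delta)\,m_k^I(T/t^2)\le m_k(T,D)\le m_k^I(T),\qquad k=A,B. \tag{7}$$

*The critical temperature is nondecreasing in $D$ and tends to $T_c^I$. The gap $T_c^I-T_c$ is exponentially small in $D$ for finite $q$, and is $O(1/D)$ for XY spins.*

*Proof.* The upper bound and the monotonicity follow from (G).

Since $Z_\sigma$ is increasing, the law of $a$ in the scalar model dominates the product law $\prod\tilde\nu$. Lemma 3 and FKG give $m_u\ge(1-\delta)\,\mathbb E\langle\sigma_u\rangle_a$, where the $a_w$ are now independent.

We replace the $a_w$ by $t$ one at a time, in the spirit of [16]. Regard $\langle\sigma_u\rangle_a$ as a function $f(\alpha)$ of a single modulus $a_w=\alpha$. The duplication proof of Griffiths' second inequality [8] shows that $Z_\sigma^2f'$ is a power series in $\alpha$ with nonnegative coefficients. Also $|\partial_\alpha\ln Z_\sigma|\le\beta\bar J$. Therefore

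$$0\le f'(\alpha_1)\le e^{2\beta\bar J}f'(\alpha_2)\qquad\text{for }0\le\alpha_1\le\alpha_2\le1 .$$

With $c=\min_{[t,1]}f'$, it follows that

$$f(\alpha)-f(t)\ge c\big[(\alpha-t)^+-e^{2\beta\bar J}(t-\alpha)^+\big]\ge c\big[1-t-(1+e^{2\beta\bar J})(1-\alpha)\big].$$

The last expression has mean zero. No replacement increases the average, which proves (7).

Lastly, $\delta\le e^{\beta\bar J}\nu(1-a)$. This is $O(e^{-\beta D[1-\cos(4\pi/q)]})$ for finite $q\ge4$, and $O(1/D)$ for XY spins by Laplace's method. The bounds are uniform for $T\in[T_c^I/4,T_c^I]$. If $t_0$ is the infimum of $t$ on this interval, (7) gives $T_c\ge t_0^2T_c^I$ for large $D$. ∎

**Theorem 4.** *Let $q$ be even or infinite.*

*(a) For the reference couplings and $D\ge2$, a compensation temperature exists, and all of them lie in $[0.2,1]$. For sufficiently large $D$, they lie in $[0.45,1]$.*

*(b) In the setting of (a), let $q\to\infty$ at fixed $D$, or $D\to\infty$ at fixed $q$. At every limit point of compensation temperatures, the XY or Ising trilayer, respectively, has a compensated Gibbs state.*

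*(c) If $2J_A+K<1/(2\kappa_c)=1.134\ldots$, a compensation temperature exists for all $D$ above a threshold independent of $q$. This includes the couplings $J_A=0.5$, $K=0.1$ of [7].*

*Proof.* We first show that a single XY layer with coupling $J$ and $D\ge2J$ satisfies

$$m\ge2^{-1/2}\,\Phi(\beta J/2). \tag{8}$$

By Lemma 3 with $\bar J=4J$, it suffices to treat the scalar model. We use Wells' comparison [17]. Take an independent Ising copy $\sigma$ at coupling $\beta Jc^2$, where $c=2^{-1/2}$, and put $X^\pm=x\pm c\sigma$. Then

$$x_ux_w+c^2\sigma_u\sigma_w=\tfrac12\big(X_u^+X_w^++X_u^-X_w^-\big),$$

and $X^\pm\ge0$ on the boundary. Expanding the joint weight gives $\langle X_u^-\rangle\ge0$, which is (8), provided that all single-site moments of $(X^+)^j(X^-)^k$ are nonnegative.

By symmetry, only odd $j\ge k$ need checking. Such a moment equals

$$\tfrac12\,\tilde\nu\Big((a^2-c^2)^k\big[(a+c)^{j-k}+(a-c)^{j-k}\big]\Big).$$

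The square bracket is positive and nondecreasing in $a$, and $(a^2-c^2)^k$ changes sign at $a=c$. It therefore suffices that $\tilde\nu(\cos^k2\theta)\ge0$. For $0<\theta<\pi/4$, the logarithm of the density at $\theta$ exceeds that at $\pi/2-\theta$ by

$$\beta(\cos\theta-\sin\theta)\big[2D(\cos\theta+\sin\theta)-4J\big]\ge0 .$$

Pairing these two angles proves (8). By (G), the bound holds for all even $q$, and for each layer of the trilayer.

For (a), the bound (8) gives $T_c\ge1/(2\kappa_c)>1.13$, and $m_A\ge2^{-1/2}\Phi(0.5)>0.64$ for $T\le0.2$. By (4a), $M<0$ for $1<T<T_c$, so (2) applies. Moreover, (7) gives

$$\liminf_{D\to\infty}m_A(0.45,D)\ge\Phi(4/9)>0.67 .$$

For large $D$, the total magnetisation is thus bounded below by a positive constant on $T\le0.45$.

For (b), take a weak limit of the compensated states. The local conditional laws converge uniformly when tested on continuous functions, so the limit is a Gibbs state of the limiting model. Its total magnetisation is zero. Its middle-layer magnetisation is at least $2^{-1/2}\Phi(1/2.2)>0$, by (8).

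For (c), choose $T_2$ with $4J_A+2K<T_2<1/\kappa_c$. Griffiths' inequalities give $m_A^I\ge\tanh(\beta K)\Phi(\beta)$, so we can choose $T_1<T_2$ with $m_A^I(2T_1)>0.9$. Apply (7) to XY spins, which bound every $q$ from below. For large $D$ we get $m_A(T_1)>\frac12$ and $T_c>T_2$. Then (4a) gives $M(T_2)<0$, and (2) applies. ∎

For $q=6$, Theorems 1 and 4(a) show that every compensation temperature at large $D$ is strictly higher than every one at $D=0$.

### 3.3 Exact vanishing and quenched disorder

The layer magnetisations could jump at a compensation temperature. The following planar version of Lebowitz's inequality [18] controls the jump of their ratio.

**Lemma 4.** *Put $\Delta_{uw}=\langle\cos(\theta_u-\theta_w)\rangle-\langle\cos(\theta_u-\theta_w)\rangle'$. Then*

$$(m_um'_w-m_wm'_u)^2\le\Delta_{uw}.$$

*Proof.* Work first in a box, with independent copies $\theta,\theta'$ at temperatures $T<T'$. Impose the clock and boundary constraints as limits, with equal coefficients in the two copies.

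The substitution $\theta=\phi-\psi$, $\theta'=\phi+\psi$ preserves the uniform measure. A term with coefficients $c\ge c'$ in the two copies contributes

$$(c+c')\cos(n\cdot\phi)\cos(n\cdot\psi)+(c-c')\sin(n\cdot\phi)\sin(n\cdot\psi)$$

to the exponent. The joint weight is therefore a positive semidefinite kernel in $(\phi,\psi)$. So is $B(n_1,n_2)=2\langle\sin(n_1\cdot\phi)\sin(n_2\cdot\psi)\rangle$ as a kernel in $(n_1,n_2)$. Its diagonal is

$$B(n,n)=\langle\cos(n\cdot\theta)\rangle-\langle\cos(n\cdot\theta')\rangle\in[0,1].$$

Now

$$\cos(\theta_u+\theta'_w)-\cos(\theta_w+\theta'_u)=2\sin(\phi_u+\phi_w)\sin(\psi_u-\psi_w),$$

and the left side has mean $m_um'_w-m_wm'_u$. The Cauchy–Schwarz inequality for $B$ gives the claim in the box. Let the box grow, and then let $T'\downarrow T$. ∎

To introduce disorder, assign eight bonds to each column $i\in\mathbb Z^2$: its two interlayer bonds, and its six intralayer bonds in the positive coordinate directions. Multiply these couplings by $1+\epsilon\xi_i$, where the $\xi_i$ are independent and uniform on $[-1,1]$. Bars denote disorder averages.

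**Theorem 5.** *(a) At a compensation temperature $T_0$ of the pure model, either $M(T_0)=0$ or the interlayer energy is discontinuous.*

*(b) Take $q=6$ and the reference couplings. There is an $\epsilon_0>0$ such that, for all $0<\epsilon<\epsilon_0$ and all $D\ge0$, some $T_0\in[0.2,T_+(D))$ satisfies*

$$2\bar m_A(T_0)=\bar m_B(T_0)>0 .$$

*Proof.* (a) If the interlayer energy is continuous, Lemma 4 gives $M/m_B=M'/m'_B$. Since $MM'\le0$, both vanish.

(b) By (G), the lower bounds on $m_A$ and $m_B$ in Theorem 2 hold with all couplings multiplied by $1-\epsilon$. In Lemma 1(b), the constant $0.43$ becomes $0.43(1-\epsilon)^2$, and the final bound acquires a factor $1+\epsilon$. These estimates are continuous in $\epsilon$, with margins uniform in $D$. For small $\epsilon$ we thus have $\bar M(0.2)>0>\bar M(T_+)$, with order above $T_+$. As in (2), there is a $T_0\in[0.2,T_+)$ with $\bar M\ge0\ge\bar M'$ and $\bar m'_B>0$.

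We use the Aizenman–Wehr theorem [19]. Consider a two-dimensional finite-range system in which the translates of a bounded local term have coefficients $h+\epsilon\xi_i$, with $\epsilon\ne0$ and the $\xi_i$ independent, identically distributed, bounded and absolutely continuous. The theorem states that its quenched free energy is differentiable in $h$.

Here the local term is the exchange energy of a column. Its disorder average in any translation-covariant Gibbs state lies between the one-sided derivatives in $h$, so it is the same in our two states. Every $\Delta_{uw}$ is nonnegative, so almost surely $\Delta_{uw}=0$ on every bond. Lemma 4 then gives $m_um'_w=m_wm'_u$ on every bond.

By ergodicity, almost surely some $m_u$ is positive. Then all are positive, because (P) and (G) give

$$m_w\ge\langle x_wx_u^2\rangle\ge\langle x_wx_u\rangle m_u,$$

and $\langle x_wx_u\rangle>0$ for neighbours. The ratio $m'_u/m_u$ is therefore independent of $u$. By ergodicity it is a deterministic constant $c$, and $c>0$ since $\bar m'_B>0$. Hence $\bar M'=c\bar M$, which forces $\bar M=0$. ∎

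### 3.4 Finite size effects

Simulations show a compensation point for isotropic XY spins [7], although Theorem 1(c) excludes one in infinite volume for the reference couplings and its Mermin–Wagner argument holds for all couplings. The ratio bounds identify a reversal that is present in every finite sample.

Take periodic $L\times L$ layers, as in [6, 7]. Let $\vec m_1,\vec m_2,\vec m_3$ be their magnetisation vectors in the original, unrotated frame, and put

$$R_L(T)=\frac{\langle(\vec m_1+\vec m_2+\vec m_3)\cdot\vec m_2\rangle}{\langle|\vec m_2|^2\rangle}.$$

**Theorem 6.** *Let $D=0$, $L\ge3$, and let $q\ge6$ be even or infinite. For the reference couplings, $R_L\le-0.012$ when $T\le0.2$, and $R_L\ge0.02$ when $T\ge0.45$. Hence $R_L$ has a zero, and all its zeros lie in $(0.2,0.45)$. For the couplings of [7], it has a zero and all its zeros lie in $(0.2,1.1]$.*

*Proof.* In the rotated frame, fix one middle-layer spin at $\theta=0$. Let $G_A$ and $G_B$ be the sums of $m_u$ over one outer layer and over the middle layer. Rotation and translation invariance give $R_L=1-2G_A/G_B$.

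Summing Lemmas 1 and 2 over an outer layer gives $G_A\ge0.506\,G_B$ for $T\le0.2$, together with (4a) and (4b) for $G_A,G_B$ in place of $m_A,m_B$. Use (4b) for the reference couplings, and (4a) with $v=\frac12$ for those of [7]. Finally, $R_L$ is continuous in $T$. ∎

The total magnetisation thus turns, on average, from antiparallel to parallel to the middle layer. This happens in a window independent of $L$ and $q$, whether or not the layers order as $L\to\infty$.

## 4. Concluding remarks

The magnetisation reversal observed in the 6-state clock trilayer [6] holds in the thermodynamic limit, at the simulated couplings and for every $D\ge0$. The critical temperature saturates because the model approaches the Ising trilayer. The extrapolation to XY spins proposed in [6] holds for $D\ge2$, in the sense of Theorem 4(b). At $D=0$ it leads to no compensated XY state, although the finite-size reversal remains.

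Several points are not proved here. In the model without disorder, we have not excluded a first-order transition exactly at the reversal; the compensated state would then be a mixture of coexisting ordered states. We have not shown that the compensation temperature is unique, or that it is monotone at intermediate $D$. For XY spins at the reference couplings, the range $0<D<2$ remains open. It would also be interesting to find the largest $q$ for which the isotropic trilayer has a compensation temperature.

## References

1. J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).
2. M. S. S. Challa and D. P. Landau, Phys. Rev. B **33**, 437 (1986).
3. G. Ortiz, E. Cobanera and Z. Nussinov, *Dualities and the phase diagram of the p-clock model*, arXiv:1108.2276.
4. I. J. L. Diaz and N. S. Branco, Physica B **529**, 73 (2018); arXiv:1711.10367.
5. M. Acharyya, Superlattices Microstruct. **147**, 106648 (2020).
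6. O. Mallick and M. Acharyya, *Compensation in trilayered anisotropic 6-state clock model*, Eur. Phys. J. B **98**, 240 (2025); arXiv:2509.09567.
7. O. Mallick and M. Acharyya, *Compensation in continuous symmetric trilayered planar ferrimagnet*, arXiv:2608.30941.
8. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
9. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017).
10. C. N. Yang, Phys. Rev. **85**, 808 (1952); G. Benettin, G. Gallavotti, G. Jona-Lasinio and A. L. Stella, Commun. Math. Phys. **30**, 45 (1973).
11. B. Simon, Commun. Math. Phys. **77**, 111 (1980); M. Aizenman and B. Simon, ibid. **77**, 137 (1980).
12. D. van Engelenburg and M. Lis, *An elementary proof of phase transition in the planar XY model*, arXiv:2110.09465.
13. N. D. Mermin, J. Math. Phys. **8**, 1061 (1967); R. L. Dobrushin and S. B. Shlosman, Commun. Math. Phys. **42**, 31 (1975).
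14. A. Pönitz and P. Tittmann, Electron. J. Combin. **7**, R21 (2000).
15. L. Chayes, Commun. Math. Phys. **197**, 623 (1998).
16. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
17. J. Madrid, B. Simon and D. R. Wells, *Comparison of Ising models under change of a priori measure*, arXiv:2201.10128.
18. J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977). For plane rotators, see also A. Messager, S. Miracle-Solé and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).
19. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); M. Aizenman, R. L. Greenblatt and J. L. Lebowitz, arXiv:1104.3515, Theorem IV.1.
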